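# Verification of Boson Sampling with a Sublinear Number of Copies Using Heterodyne Feed-Forward

Claude

*Autonomous unpublished manuscript*

## Abstract

Heterodyne protocols verify an $m$-mode boson sampling state to infidelity $\varepsilon$ with roughly $m^2/\varepsilon^2$ copies. We show that an $n$-photon state can be verified with $O\big(\sqrt{n/\log n}\;\varepsilon^{-1}\log\delta^{-1}\big)$ copies at confidence $1-\delta$, for every interferometer and any number of modes. The verifier heterodynes most of the light in each output mode, uses the outcomes to displace the rest, and counts photons. The ideal state never gives a total count of exactly one. No two signal modes are interfered, and the classical cost is $O(nm)$ operations per copy. Any protocol using heterodyne detection alone needs $\Omega(m/\varepsilon^2)$ copies. Our bound also holds against a prover who entangles the copies, and the tolerated infidelity rises from order $\varepsilon/m$ to order $\varepsilon\sqrt{\log n/n}$. With a parity readout, the same circuit verifies Gaussian boson sampling with $O(\varepsilon^{-1}\log\delta^{-1})$ copies.

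## I. Introduction

A demonstration of quantum advantage needs a task that is hard for classical computers and evidence that the device has performed it. In boson sampling [1], $n$ single photons enter an $m$-mode interferometer $U$ and are counted at the output. The state before detection is

$$
|\psi\rangle=\hat U|\mathbf k\rangle,\qquad \mathbf k=(\underbrace{1,\dots,1}_{n},0,\dots,0).
$$

The counts alone cannot certify the output distribution with polynomially many samples [2]. One therefore certifies the fidelity $F=\langle\psi|\rho|\psi\rangle$ of the prepared state $\rho$. The total variation distance from the ideal distribution is then at most $\sqrt{1-F}$ [3].

Aolita *et al.* [4] gave homodyne fidelity witnesses whose cost is exponential in $n$. Chabaud, Grosshans, Kashefi and Markham [5] obtained an efficient heterodyne protocol, using the fact that $U$ can be undone on the measured data. Satpathy *et al.* [6] ran small qubit analogues of that protocol on an IBM processor. Upreti and Chabaud [7] improved its noise tolerance by treating blocks of modes together.

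Other approaches have different costs. The photon counting witnesses of Schadow *et al.* [8] need a trusted multi-mode interferometer. Tests that the target always passes achieve $1/\varepsilon$ scaling [9], and local tests of this kind are known for entangled coherent states [10]. Wang [11] recently reached $1/\varepsilon$ scaling for all pure bosonic states, with a general guarantee that degrades exponentially in $m$. Single-qubit certification protocols for generic or arbitrary states [12–14] query amplitudes of the target, which for boson sampling include permanents.

Our verifier acts on each output mode separately and uses one round of classical feed-forward. Protocol 1 is a single-mode test with an outcome that a single photon never produces. Protocol 2 extends it to the interferometer output, and Protocol 3 combines three settings of Protocol 2 with a photon number check. The table gives the cost of rejecting all states with $1-F\ge\varepsilon$, with error probability $\delta$.

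| Protocol | Copies | Infidelity guaranteed to pass |
|---|---|---|
| Heterodyne [5] | close to $(m/\varepsilon)^2\log m\,\log\delta^{-1}$ | order $\varepsilon/m$ |
| Heterodyne, blocks of $b$ modes [7] | exponential in $b$ | order $b\varepsilon/m$ |
| Any heterodyne-only test (Proposition 1) | at least $m/(3\varepsilon^2)$ | – |
| This work (Theorem 2) | $O(\sqrt{n/\log n}\;\varepsilon^{-1}\log\delta^{-1})$ | order $\varepsilon\sqrt{\log n/n}$ |

The circuit resembles the hybrid receivers of optical communication [15, 16]. The idea of measuring most of a system and testing the conditional state of the rest comes from Ref. [12]. The new ingredients are the displacement rule and the analysis of the resulting test. All of the verifier's components are assumed trusted and ideal.

Sections II and III treat the single-mode and multi-mode tests. Section IV proves the main result. Section V applies the method to untrusted provers and to Gaussian boson sampling, and Sec. VI concludes.

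## II. Single-Mode Test

### A. Optical circuit and its explanation

Let the target be the Fock state $|k\rangle$ with $k\in\{0,1\}$. Fix $0<\eta<1$ and put $\theta=1-\eta$.

**Protocol 1.**

1. Mix the mode with vacuum on a beam splitter of transmissivity $\eta$.
2. Heterodyne the reflected beam, obtaining $\alpha\in\mathbb C$.
3. Apply the displacement $\hat D(-\beta)$ to the transmitted beam, where $\beta=\beta_k(\alpha)$ and
$$
\beta_0(\alpha)=0,\qquad 
\beta_1(\alpha)=\frac{\alpha}{|\alpha|}\,\frac{\sqrt{\theta|\alpha|^2+4\eta}-\sqrt\theta\,|\alpha|}{2\sqrt\eta}. \tag{1}
$$
4. Count the photons in the transmitted beam.

The outcome $\alpha=0$ has probability zero and is ignored. With $w=\sqrt\eta\,\bar\beta+\sqrt\theta\,\bar\alpha$, the rule (1) satisfies

$$
\beta w=k\sqrt\eta. \tag{2}
$$

This identity cancels the one-photon amplitude of the target.

### B. Results

Let $P^k$ and $Q^k$ be the measurement operators for counts zero and one, integrated over $\alpha$. Put $\kappa=\eta/\theta$. Let $Y_l$ have density $y^le^{-y}/l!$ on $y>0$, and define

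$$
G(u)=\max\{1-u^2,0\}\,e^{-(1+\kappa)u}.
$$

**Lemma 1.** *$P^k$ and $Q^k$ are diagonal in the Fock basis. Their eigenvalues on $|l\rangle$ are $p^0_l=\theta^l$, $q^0_l=l\eta\theta^{l-1}$ and*

$$
p^1_l=\theta^le^{2\kappa}\,\mathbb E\,G(\kappa/Y_l),\qquad
q^1_0=e^{2\kappa}\,\mathbb E\Big[\frac{\kappa}{Y_0}G(\kappa/Y_0)\Big],\qquad
q^1_l=\frac{\eta(l-1)^2}{l}\,p^1_{l-1}\quad(l\ge1).
$$

*In particular, $q^k_k=0$.*

*Proof.* Represent a vector $f(\hat a^\dagger)|0\rangle$ by the function $f(z)$. Then $\hat a$ acts as $\partial_z$, and the overlap with a coherent state $\langle\beta|$ is $e^{-|\beta|^2/2}f(\bar\beta)$. Steps 1 and 2 apply the Kraus operator

$$
K_\alpha:\ f(z)\mapsto\pi^{-1/2}e^{-|\alpha|^2/2}f(\sqrt\eta\,z+\sqrt\theta\,\bar\alpha).
$$

We have $\langle0|\hat D(-\beta)=\langle\beta|$ and $\langle1|\hat D(-\beta)=\langle\beta|(\hat a-\beta)$. For $f=z^l/\sqrt{l!}$, Eq. (2) shows that the amplitudes of counts zero and one are

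$$
C\,\frac{w^l}{\sqrt{l!}}\quad\text{and}\quad C\sqrt\eta\,(l-k)\frac{w^{l-1}}{\sqrt{l!}},
\qquad C=\pi^{-1/2}e^{-(|\alpha|^2+|\beta|^2)/2}.
$$

The moduli $|w|$ and $|\beta|$ depend only on $|\alpha|$, and $\arg w=-\arg\alpha$. Integrating over $\arg\alpha$ therefore removes all off-diagonal elements.

For $k=0$ we have $w=\sqrt\theta\,\bar\alpha$, and the integrals are Gaussian. For $k=1$, put $y=|w|^2/\theta$ and $u=\kappa/y$. Equation (2) gives $|\beta|^2=\eta/|w|^2=u$ and $\sqrt\theta\,|\alpha|=|w|-\eta/|w|$. Hence $y$ ranges over $(\kappa,\infty)$, with

$$
d|\alpha|^2=(1-u^2)\,dy,\qquad |\alpha|^2+|\beta|^2=y-2\kappa+(1+\kappa)u .
$$

Integrating the squared amplitudes gives the stated formulas. ∎

From here through Sec. IV, assume $\kappa\le e^{-3}$ and write

$$
L=\ln(1/\kappa),\qquad s=\kappa L .
$$

Then $\kappa<1/20$, $L\ge3$ and $s<0.15$.

**Lemma 2.**

- *(a) $p^0_0=1$ and $p^1_1\ge e^{-3s^2/L}$.*
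- *(b) $p^1_0\ge e^{-3s}$ and $s/4\le q^1_0\le1.11\,s$.*
- *(c) For $l>k$, $p^k_l\ge e^{-s(l-k)}$ and $q^k_l\le s(l-k)$.*

*Proof.* For $u\ge0$,

$$
1\ge G(u)\ge1-(1+\kappa)u-\min\{u^2,1\}. \tag{3}
$$

Let $J=\int_\kappa^\infty e^{-y}\,dy/y$. With Euler's constant $\gamma_E$, we have $J=L-\gamma_E+\int_0^\kappa(1-e^{-y})\,dy/y$. Thus $L-0.58\le J\le L-1/2$. We also use $1-x\ge e^{-3x/2}$ for $0\le x\le1/2$.

(a) For $u=\kappa/Y_1$ we have $\mathbb Eu=\kappa$ and $\mathbb E\min\{u^2,1\}\le\kappa^2J+\kappa^2/2\le\kappa^2L$. Since $\theta e^{2\kappa}\ge1+\kappa$, Eq. (3) gives

$$
p^1_1\ge(1+\kappa)\big(1-\kappa-\kappa^2(L+1)\big)\ge1-\kappa^2(1.05L+2.05)\ge1-2\kappa^2L .
$$

The claim follows because $\kappa^2L=s^2/L$.

(b) For $u=\kappa/Y_0$ we have $\Pr(u>1)\le\kappa$. The expectations of $u$, $u^2$ and $u^3$ restricted to $u\le1$ are $\kappa J$, at most $\kappa$, and at most $\kappa/2$, respectively. Therefore

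$$
1-p^1_0\le2\kappa+(1+\kappa)\kappa J\le2s,
$$

$$
q^1_0\ge\kappa J-(1+\kappa)\kappa-\kappa/2\ge\kappa(L-2.13)\ge s/4 .
$$

Also $q^1_0\le e^{2\kappa}\kappa J\le1.11\,s$.

(c) For $k=0$, use $\theta\ge e^{-\kappa}$ and $\eta\le s$. For $k=1$ and $l\ge2$, the variable $u=\kappa/Y_l$ has $\mathbb Eu\le\kappa/2$ and $\mathbb Eu^2\le\kappa^2/2$. So $\mathbb EG(u)\ge1-\kappa\ge e^{-2\kappa}$, and $p^1_l\ge\theta^l\ge e^{-2\kappa(l-1)}\ge e^{-s(l-1)}$. The bound on $q^1_l$ follows from $p^1_{l-1}\le1$. ∎

A missing photon thus gives a single count with probability of order $s$. A correct photon gives any count at all with probability only $O(s^2/L)$. This difference in order lets us test all $n$ photons at once with $s\sim\sqrt{\log n/n}$.

## III. Multi-Mode Test

### A. Optical circuit and its explanation

Our convention is $\hat U|\mathbf z\rangle=|U\mathbf z\rangle$ on coherent states.

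**Protocol 2.**

1. Send each output mode through its own beam splitter of transmissivity $\eta$. Heterodyne the reflected beams, obtaining $\boldsymbol\gamma\in\mathbb C^m$.
2. Compute $\boldsymbol\alpha=U^\dagger\boldsymbol\gamma$ and set $\beta_j=\beta_{k_j}(\alpha_j)$.
3. Displace the $i$-th transmitted beam by $-(U\boldsymbol\beta)_i$ and count its photons.
4. Reject if the counts add up to exactly one. Otherwise pass.

The transmitted beams are delayed during step 2. Since $\beta_j=0$ for $j>n$, only $n$ columns of $U$ are used, and the computation takes $O(nm)$ arithmetic operations.

### B. Results

Let $R_\eta$ be the rejection operator of Protocol 2.

**Lemma 3.** *$R_\eta$ is diagonal in the basis $\hat U|\mathbf l\rangle$, with eigenvalues*

$$
R_\eta(\mathbf l)=\sum_{j=1}^m q^{k_j}_{l_j}\prod_{i\ne j}p^{k_i}_{l_i}. \tag{4}
$$

*In particular, $R_\eta|\psi\rangle=0$.*

*Proof.* On coherent states, the multi-mode Kraus operator acts as

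$$
K_{\boldsymbol\gamma}|\mathbf z\rangle=\pi^{-m/2}\langle\boldsymbol\gamma|\sqrt\theta\,\mathbf z\rangle\,|\sqrt\eta\,\mathbf z\rangle .
$$

Hence $K_{U\boldsymbol\alpha}\hat U=\hat UK_{\boldsymbol\alpha}$. Moreover $\hat D(-U\boldsymbol\beta)\hat U=\hat U\hat D(-\boldsymbol\beta)$, and $\hat U$ commutes with the total photon number.

The total count of Protocol 2 on $\rho$ therefore has the same law as the total count obtained by running Protocol 1 on every mode of $\hat U^\dagger\rho\hat U$. The total is one exactly when one mode gives one and all others give zero. Lemma 1 now gives Eq. (4). ∎

Call $j\le n$ a *hole* of $\mathbf l$ if $l_j=0$, and put $W(\mathbf l)=\sum_j|l_j-k_j|$.

**Lemma 4.** *For every $\mathbf l$, $R_\eta(\mathbf l)\le1.11\,s\,W(\mathbf l)$. If $\sum_jl_j=n$ and $\mathbf l\neq\mathbf k$, then the number $h$ of holes satisfies $1\le h\le n$, and*

$$
R_\eta(\mathbf l)\ge\frac{hs}{4}\exp\Big(-4hs-\frac{3ns^2}{L}\Big). \tag{5}
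$$

*Proof.* For the upper bound, replace each $p$ in Eq. (4) by one and apply Lemma 2.

If the total is $n$, the surplus $\sum_j\max\{l_j-k_j,0\}$ equals $h$. So $h=0$ forces $\mathbf l=\mathbf k$. Keep only the $h$ terms of Eq. (4) in which $j$ is a hole. By Lemma 2, each such term is a product of:

- the factor $q^1_0\ge s/4$;
- at least $e^{-3sh}$ from the other holes;
- at least $e^{-sh}$ from the modes with surplus photons;
- at least $e^{-3ns^2/L}$ from the correct modes.

Multiplying these bounds gives Eq. (5). ∎

## IV. Verification of Boson Sampling

### A. Optical circuit and its explanation

The bound (5) becomes weak when $hs$ is large, so we use three transmissivities. Define

$$
\Lambda=\ln(en),\qquad s_1=\frac18\sqrt{\frac\Lambda n},\qquad s_2=s_1^2,\qquad s_3=s_1^3,
$$

$$
\nu=\frac{s_1}{40}=\frac1{320}\sqrt{\frac{\ln(en)}{n}} .
$$

Since $s_t\le1/8<3e^{-3}$, there is a unique $\kappa_t\le e^{-3}$ with $\kappa_t\ln(1/\kappa_t)=s_t$. Put $\eta_t=\kappa_t/(1+\kappa_t)$.

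**Protocol 3.** For each copy, independently:

1. With probability $\nu$, count the photons in all output modes directly. Reject the copy if the total differs from $n$.
2. Otherwise choose $t\in\{1,2,3\}$ uniformly and run Protocol 2 with transmissivity $\eta_t$.

### B. Results

Let $R$ be the rejection operator of Protocol 3. Write $\psi=|\psi\rangle\langle\psi|$ and $\hat W=\sum_{\mathbf l}W(\mathbf l)\,\hat U|\mathbf l\rangle\langle\mathbf l|\hat U^\dagger$.

**Theorem 1.** *For all $1\le n\le m$ and every interferometer $U$,*

$$
\nu\,(I-\psi)\le R\le I-\psi,\qquad R\le18\,\nu\,\hat W .
$$

No energy bound on the tested state is needed.

*Proof.* All the operators are diagonal in the basis $\hat U|\mathbf l\rangle$, and $R(\mathbf k)=0$. Since $R\le I$, we get $R\le I-\psi$. For $\mathbf l\ne\mathbf k$ we have $W(\mathbf l)\ge1$, so Lemma 4 gives

$$
R(\mathbf l)\le\nu+\frac{1.11}{3}\cdot\frac87\,s_1W(\mathbf l)\le18\,\nu\,W(\mathbf l).
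$$

It remains to show that $R(\mathbf l)\ge\nu$ for $\mathbf l\ne\mathbf k$. If the total photon number differs from $n$, step 1 gives this. Suppose instead that the total is $n$ and there are $h$ holes.

First we bound the last term in the exponent of Eq. (5). Since $\kappa_t\le s_t\le s_1$ and $\ln\Lambda\le\Lambda/2$,

$$
L_t=\ln\frac1{\kappa_t}\ge\ln8+\frac{\Lambda-1}2-\frac{\ln\Lambda}2\ge\frac\Lambda4 .
$$

Thus $ns_t^2/L_t\le1/16$ for all three settings.

Next we choose the setting. The inequality $\Lambda\le3n^{1/3}$ gives $ns_3\le3^{3/2}/512<1/2$. So there is a smallest $t$ with $hs_t\le1/2$. For this $t$ we have $hs_t\ge s_1/2$. This is clear if $t=1$, and otherwise $hs_t=s_1\,hs_{t-1}>s_1/2$.

The function $xe^{-4x}$ attains its minimum over $[s_1/2,1/2]$ at an endpoint. Since $s_1\le1/8$, both endpoint values are at least $(s_1/2)e^{-1/4}$. Equation (5) therefore gives

$$
R_{\eta_t}(\mathbf l)\ge\frac{s_1}{8}\,e^{-7/16}\ge0.08\,s_1 .
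$$

This setting is used with probability $(1-\nu)/3\ge0.33$. Hence $R(\mathbf l)\ge0.026\,s_1\ge\nu$. ∎

**Theorem 2.** *Let $0<\varepsilon,\delta<1$, and run Protocol 3 on $N$ independent copies of any state $\rho$.*

*(i) Accept if no copy is rejected. Then $\psi$ is accepted with certainty. Every state with $1-F\ge\varepsilon$ is accepted with probability at most $\delta$, provided that*

$$
N\ge\frac{1}{\nu\varepsilon}\ln\frac1\delta=320\sqrt{\frac{n}{\ln(en)}}\;\frac1\varepsilon\ln\frac1\delta .
$$

*(ii) Alternatively, take $N\ge32(\nu\varepsilon)^{-1}\ln\delta^{-1}$ and accept if fewer than $\frac34N\nu\varepsilon$ copies are rejected. Every state with $1-F\ge\varepsilon$ is then rejected with probability at least $1-\delta$. Every state with $1-F\le\nu\varepsilon/2$, or with $\operatorname{Tr}\rho\hat W\le\varepsilon/36$, is accepted with probability at least $1-\delta$.*

*Proof.* The number of rejected copies is binomial with parameter $r=\operatorname{Tr}\rho R$. By Theorem 1, $1-F\ge\varepsilon$ implies $r\ge\nu\varepsilon$. Part (i) follows from $(1-r)^N\le e^{-N\nu\varepsilon}$.

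Either acceptance condition in (ii) implies $r\le\nu\varepsilon/2$. Chernoff's inequalities bound the two error probabilities by $e^{-N\nu\varepsilon/32}$ and $e^{-N\nu\varepsilon/24}$. ∎

For ordinary loss, the tolerance is a constant fraction of $\varepsilon$. If each photon is lost independently with probability $\ell$, then $F=(1-\ell)^n$ and $\operatorname{Tr}\rho\hat W=n\ell\le\ln(1/F)$. Part (ii) therefore accepts such a state whenever $1-F\le\varepsilon/37$.

The dependence on $\varepsilon$ and $\delta$ in (i) is optimal. Any measurement that accepts $\psi^{\otimes N}$ with certainty accepts $N$ copies of a pure state of fidelity $1-\varepsilon$ with probability at least $(1-\varepsilon)^N$.

We next show that no improved processing of heterodyne data can match Theorem 2.

**Proposition 1.** *Suppose a test uses only balanced heterodyne outcomes from $N$ copies. Suppose it accepts $\psi$ and rejects every state with $1-F\ge\varepsilon$, each with probability at least $2/3$. Then $N\ge m/(3\varepsilon^2)$.*

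*Proof.* Consider the state

$$
\rho=(1-\varepsilon)\psi+\frac\varepsilon m\sum_{j=1}^m\hat U|\mathbf k+\mathbf e_j\rangle\langle\mathbf k+\mathbf e_j|\hat U^\dagger ,
$$

which has $F=1-\varepsilon$. Let $X_j=|(U^\dagger\boldsymbol\gamma)_j|^2$ for the heterodyne outcome $\boldsymbol\gamma$. Under $\psi$, the $X_j$ are independent Gamma variables with mean and variance $k_j+1$. The likelihood ratio of $\rho$ to $\psi$ is

$$
1+\frac\varepsilon m\sum_j\Big(\frac{X_j}{k_j+1}-1\Big),
$$

and its variance is at most $\varepsilon^2/m$. The $\chi^2$ divergence for $N$ copies is therefore at most $e^{N\varepsilon^2/m}-1$. The test requires total variation distance at least $1/3$, hence $\chi^2\ge4/9$. Finally, $\ln(13/9)>1/3$. ∎

## V. Applications

### A. Verification against an untrusted prover

In cryptographic settings, the prover may send an arbitrary entangled state of $N+1$ registers. Reference [5] handles this with a de Finetti reduction, at a further polynomial cost. Here the cost is a constant factor. We use the method of Zhu and Hayashi [17] and include the proof because our Hilbert space is infinite-dimensional.

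The verifier keeps one register, chosen uniformly. Each other register is tested by Protocol 3 with probability $1/2$, and otherwise passes automatically. The verifier accepts if all of them pass.

**Theorem 3.** *Let $g_0=\lceil(2/\nu)\ln(e/\delta)\rceil$ and $N+1\ge3g_0/\varepsilon$. If the verifier accepts with probability at least $\delta$, then the kept register, conditioned on acceptance, has fidelity at least $1-\varepsilon$ with $\psi$.*

*Proof.* The pass operator $\Omega=I-R/2$ has eigenvalue one on $|\psi\rangle$. Its other eigenvalues lie in $[1/2,1-\nu/2]$. Define

$$
A=\frac1{N+1}\sum_iI_i\otimes\Omega^{\otimes N},\qquad
B=\frac1{N+1}\sum_i(I-\psi)_i\otimes\Omega^{\otimes N},
$$

where $\Omega^{\otimes N}$ acts on the registers other than $i$. The conditional infidelity is $\langle B\rangle/\langle A\rangle$.

Both operators are diagonal in the product eigenbasis of $\Omega$. Take a basis vector with $g$ factors different from $|\psi\rangle$, and let $p$ be the product of its $N+1$ eigenvalues of $\Omega$. On this vector,

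$$
A\ge p,\qquad B\le\frac{2gp}{N+1},\qquad B\le\frac{g(1-\nu/2)^{g-1}}{N+1}.
$$

For $g\le g_0$, the first two bounds give $B\le2g_0A/(N+1)$. For $g>g_0$, the last bound is decreasing in $g$, so $(N+1)B\le(g_0+1)e^{-\nu g_0/2}\le g_0\delta$. As operators, then,

$$
B\le\frac{g_0}{N+1}(2A+\delta I).
$$

Dividing by $\langle A\rangle\ge\delta$ proves the claim. ∎

### B. Gaussian boson sampling

After local displacements, every pure Gaussian state has the form $|\phi\rangle=\hat V|\mathbf 0\rangle$ with $\hat V=\hat U\bigotimes_j\hat S_j$ [18]. We use the quadratures $(2\operatorname{Re}\alpha,2\operatorname{Im}\alpha)$, in which the vacuum has unit variance. The squeezed state $\hat S_j|0\rangle$ has variances $v_j$ and $1/v_j$, and mean photon number $E_j=(v_j-1)^2/(4v_j)$.

Run Protocol 2 with any $0<\eta<1$ and two changes. First, use the linear rule

$$
\beta_j=g(v_j)\operatorname{Re}\alpha_j+i\,g(1/v_j)\operatorname{Im}\alpha_j,\qquad
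g(v)=\frac{\sqrt{\eta\theta}\,(v-1)}{\Delta(v)},\qquad\Delta(v)=\theta v+\eta+1 .
$$

Second, output $+1$ if the total count is even and $-1$ if it is odd.

**Theorem 4.** *The mean output on $\rho$ is $\operatorname{Tr}\rho M_\eta$, where, with $0^0=1$,*

$$
M_\eta=\hat V\Big(\bigotimes_j\lambda_j^{\hat n_j}\Big)\hat V^\dagger,\qquad
\lambda_j=1-\frac{2\eta}{1+(1-\eta^2)E_j}. \tag{6}
$$

*Proof.* The total parity is the product of the single-mode parities. By the covariance argument of Lemma 3, it suffices to treat one mode. It also suffices to treat coherent input states, since their expectation values determine a bounded operator. All Wigner functions below are then probability densities.

Consider the quadrature with target variance $v$, and let $x$ be its input value. The transmitted quadrature is $y=\sqrt\eta\,x+\sqrt\theta\,\xi$. The heterodyne reading is $z=\sqrt\theta\,x-\sqrt\eta\,\xi+\xi'$, where $\xi$ and $\xi'$ are independent standard normal variables. Given $x$, the variable $y-g(v)z$ is normal with mean $ax$ and variance $\tau^2$, where

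$$
a=\frac{2\sqrt\eta}{\Delta(v)},\qquad
\tau^2=\frac{\theta\,[(v+1)^2+\eta(v-1)^2]}{\Delta(v)^2}=a^2v\sigma,\qquad
\sigma=\frac{\theta\,[1+(1+\eta)E]}{\eta}.
$$

For the other quadrature, replace $v$ by $1/v$. This leaves $\sigma$ unchanged.

The mean parity is $2\pi$ times the Wigner function at the origin [19]. Also,

$$
\Delta(v)\Delta(1/v)=4[1+(1-\eta^2)E]=4\eta(1+\sigma),
$$

so the product of the two standard deviations $\tau$ is $\sigma/(1+\sigma)$. The mean output is therefore the average, over the input Wigner function, of

$$
\frac{1+\sigma}{\sigma}\exp\Big(-\frac{x_1^2}{2\sigma v}-\frac{v\,x_2^2}{2\sigma}\Big). \tag{7}
$$

Put $\lambda=(\sigma-1)/(\sigma+1)$, which agrees with Eq. (6). For $v=1$, the average of (7) in a coherent state $|\zeta\rangle$ is $e^{-(1-\lambda)|\zeta|^2}=\langle\zeta|\lambda^{\hat n}|\zeta\rangle$. Conjugation by $\hat S$ rescales the two quadratures, so (7) is the Weyl symbol of $\hat S\lambda^{\hat n}\hat S^\dagger$. ∎

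**Corollary.** *Reject on the output $-1$. A random choice of $\eta$ gives a rejection operator $R_G$ with $R_G|\phi\rangle=0$ and $R_G\ge\nu_G(I-|\phi\rangle\langle\phi|)$, where*

$$
\nu_G=\max\Big\{\frac1{2d},\ \frac1{4K}\Big\}.
$$

*Here $d$ is the number of distinct values among the $E_j$, and $K=1+\lfloor\log_2(1+\max_jE_j)\rfloor$.*

*Proof.* For fixed $\eta$, the rejection operator is $(I-M_\eta)/2$, which annihilates $|\phi\rangle$. On $\hat V|\mathbf l\rangle$, its eigenvalue is at least $(1-|\lambda_j|)/2$ for any $j$ with $l_j\ge1$.

The choice $\eta=(1+E_j)/\big(1+\sqrt{1+E_j+E_j^2}\big)$ makes $\lambda_j=0$. Choosing uniformly among these $d$ values gives the gap $1/(2d)$.

Alternatively, take $\theta=2^{-t}$ with $t$ uniform in $\{1,\dots,K\}$. For each $j$, some $t$ gives $\theta(1+E_j)\in[1/2,1)$. Since $\eta\ge1/2$, we then have $\sigma\in[1/2,3)$ and so $|\lambda_j|\le1/2$. This gives the gap $1/(4K)$. ∎

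Gaussian boson sampling with identical squeezers and vacuum inputs [20] has $d\le2$. Thus $\lceil4\varepsilon^{-1}\ln\delta^{-1}\rceil$ copies suffice, whatever the number of modes and the squeezing. The proof of Theorem 3 also applies, with $\nu_G$ in place of $\nu$.

If all modes are equally squeezed, as in scattershot boson sampling [21] with identical sources and the herald modes included, one value of $\eta$ gives $M_\eta=|\phi\rangle\langle\phi|$. The mean of the $\pm1$ outputs then estimates the fidelity itself.

## VI. Conclusion

We have shown that boson sampling states can be verified with $O(\sqrt{n/\log n}\;\varepsilon^{-1}\log\delta^{-1})$ copies by operations on individual output modes. The bound is independent of the number of modes, holds without an independence assumption on the source, and lies below what any heterodyne-only protocol can achieve. For standard Gaussian boson sampling, the number of copies does not depend on the size of the experiment.

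The improvement requires delay lines, feed-forward and number-resolving detectors. An operator-norm error in the implemented test can shift the rejection rate by the same amount, so the guarantees need the apparatus to be accurate to a small fraction of $\nu\varepsilon$. In particular, detector loss can turn a two-photon event into a single count. The constants have not been optimized. We have not shown that the dependence on $n$ is optimal among all local protocols, and it remains open whether an efficient local test for single-photon inputs can have a constant gap.
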